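\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\bold}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\hodge}{Hodge}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}

\title[The Hodge--Teichm\"uller comparison]{The optimal Hodge--Teichm\"uller comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the projection $\pi$ from a stratum of quadratic differentials to the moduli space of Riemann surfaces. On the principal stratum, Kahn and Wright bounded the norm of $D\pi$, from the Hodge norm to the Teichm\"uller norm, by $4/r$, where $2r$ is the length of the shortest saddle connection. We compute this norm at every point of the principal stratum, up to a factor depending only on the topology.

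We also show that over the thick part of $\cM_g$ its fastest growth is $r^{-(2g-3)/(2g-1)}$, and that it lies in $L^p$ of Masur--Veech measure exactly when $p<4$. For arbitrary strata, the optimal form of the Kahn--Wright bound is $\sqrt{\log m}/r$, where $m$ is the largest order of a zero.
\end{abstract}

\maketitle

\section{Introduction}

\bold{The norm of the derivative.} Let $X$ be a closed Riemann surface of genus $g$ with a set $P$ of $n$ marked points, where $3g-3+n\ge1$. Let $Q(X)$ be the space of quadratic differentials that are holomorphic apart from at most simple poles at $P$. Fix a non-zero $q\in Q(X)$. Write $\Sigma$ for the union of $P$ and the zeros of $q$, and $2r$ for the length of the shortest saddle connection, with endpoints in $\Sigma$.

Let $\rho\colon\hat X\to X$ be the double cover on which $\rho^*q=\omega^2$, let $\tau$ be its involution, and let $\hat\Sigma=\rho^{-1}(\Sigma)$. If $q$ is a square, $\hat X$ consists of two copies of $X$. An anti-invariant antiholomorphic form $\eta\in H^{0,1}_{-1}(\hat X)$ defines a class in $H^1_{-1}(\hat X,\hat\Sigma,\bC)$, and so a tangent vector to the stratum of $q$. With $\pi$ the projection of this stratum to $\cM_{g,n}$, set
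$$K(q)=\sup_{0\ne\eta\in H^{0,1}_{-1}(\hat X)}\frac{\norm{D\pi(\eta)}_{\Teich}}{\norm{\eta}_{\hodge}}.$$

In the principal stratum, where all zeros are simple and all marked points are poles, $D\pi$ has kernel $H^{1,0}_{-1}(\hat X)$ and $K(q)$ is its operator norm. There Kahn and Wright \cite[Theorem 1.4]{KW} proved that
\begin{equation}\label{eq:KW}
\frac{\norm{\eta}_{\hodge}}{\norm{\omega}_{\hodge}}\le\norm{D\pi(\eta)}_{\Teich}\le\frac4r\norm{\eta}_{\hodge}.
\end{equation}
The lower bound is attained by $\eta=\overline\omega$ at every $q$. Our main result supplies an upper bound that is attained at every $q$, up to a bounded factor.

\bold{The principal stratum.} The answer is an integral over a metric graph. Choose a pants decomposition of the hyperbolic surface $X\setminus\Sigma$ with lengths at most a fixed Bers constant. Give a pants curve of length $\ell$ the collar of half-width $\operatorname{arcsinh}(1/(2\sinh(\ell/2)))$, and give each cusp the neighborhood bounded by a horocycle of length $1$.

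The dual graph $\Gamma$ has a vertex for each pair of pants, a compact edge for each collar, and an infinite edge for each cusp. The collar or cusp of an edge $e$ is conformally $\{e^{-|e|}<|\zeta|<1\}$, and this defines the length $|e|$. A point $u$ of the edge corresponds to a circle $|\zeta|=\mathrm{const}$. Let $s(u)$ be the flat length of that circle.

The \emph{core} $\Gamma_0\subset\Gamma$ is the union of the closed edges whose circles are not null-homotopic in $X\setminus P$. The rest of $\Gamma$ consists of trees, which record how the zeros cluster. Removing from $\Gamma_0$ its trivalent vertices leaves $3g-3+n$ finite arcs and $n$ rays, which we call \emph{chains}. A chain $c$ has a length $|c|$, and is a \emph{loop} if its two ends are at the same vertex. Define
$$d_c(u)=\begin{cases}2\dist(u,c)&\text{if $c$ is a loop,}\\ \dist(u,c)+\dist(u,\Gamma_0)&\text{otherwise.}\end{cases}$$

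\begin{thm}\label{T:main}
For every $q$ in the principal stratum,
$$K(q)^2\asymp\sum_c\frac1{|c|^2}\int_\Gamma\frac{e^{-2d_c(u)}}{s(u)^2}\,du,$$
where the sum is over the finite chains and the implied constants depend only on $g$ and $n$.
\end{thm}

On each edge $\log s$ is affine up to a bounded error (Proposition \ref{P:pointwise}), so the integrals are elementary. For example, a flat cylinder that makes up a definite fraction of a chain contributes the reciprocal of its area to that chain's term. If $X$ stays in a compact set, $q$ has area $1$, and $k$ zeros collide at a single scale away from the other singularities, then $K(q)\asymp\sqrt{\log(1/r)}$ for $k=2$ and $K(q)\asymp r^{-(k-2)/(k+2)}$ for $k\ge3$.

\begin{cor}\label{C:thick}
Let $n=0$, and let $q$ be a unit area differential in the principal stratum. If $X$ has hyperbolic systole at least $\e$, then
$$K(q)\le C_{g,\e}\,r^{-\frac{2g-3}{2g-1}}.$$
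For every $g\ge2$ the exponent is optimal, even on a single Riemann surface.
\end{cor}

\bold{Intersection numbers.} A different argument gives explicit constants. Let $N$ be the stable norm of the flat metric on $H_1(\hat X,\bR)$. Thus $N(x)$ is the infimum of $\sum|a_i|\,\mathrm{length}(\gamma_i)$ over expressions $x=\sum a_i[\gamma_i]$ in terms of closed curves. Let $I(q)$ be the largest intersection number $|x\cdot y|$ of two anti-invariant classes of norm at most $1$.

Let $\sys(\hat X)$ be the least flat length of an essential closed curve on $\hat X$. Let $r'\ge r$ be the least number such that two saddle connections of length at most $2r'$ have periods that are linearly independent functions on the stratum.

\begin{thm}\label{T:int}
In the principal stratum, $K(q)^2\le I(q)$. Moreover
$$I(q)\le\frac2{\sys(\hat X)^2}\le\frac1{2r^2}\qquad\text{and}\qquad I(q)\le\frac{C_{g,n}}{rr'}.$$
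\end{thm}

In particular, the constant $4$ in \eqref{eq:KW} can be replaced by $1/\sqrt2$. The first inequality is an equality when $(g,n)=(0,4)$, where both sides are $1/\mathrm{area}(\hat X)$.

\begin{cor}\label{C:Lp}
Let $n=0$. On the unit area locus of the principal stratum, $K^p$ is integrable for Masur--Veech measure if and only if $p<4$.
\end{cor}

The bound \eqref{eq:KW} gives integrability only for $p<2$.

\bold{Arbitrary strata.} Outside the principal stratum, \eqref{eq:KW} does not hold with any absolute constant. The following is its optimal replacement.

\begin{thm}\label{T:all}
Let $q$ lie in any stratum, and let $m$ be the largest order of vanishing of $\omega$. For all $\eta\in H^{0,1}_{-1}(\hat X)$,
$$\frac{\norm{\eta}_{\hodge}}{\norm{\omega}_{\hodge}}\le\norm{D\pi(\eta)}_{\Teich}\le\frac{2\sqrt{\log(2m+2)}}{r}\norm{\eta}_{\hodge}.$$
There is an absolute constant $\delta>0$ such that for every odd $m\ge3$ some $q$ has $K(q)\ge\delta\sqrt{\log m}/r$.
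\end{thm}

One might hope for a formula like Theorem \ref{T:main} in all strata. There is none: Proposition \ref{P:shape} gives two families in one stratum with the same $\Gamma$ and $s$, up to bounded errors, such that $K$ is bounded on one family and unbounded on the other.

\begin{rem}
The constants in Theorem \ref{T:main} come from a compactness argument and are not explicit. We also do not find the best absolute constant in \eqref{eq:KW}. It is at most $1/\sqrt2$, and the regular tetrahedron shows that it is at least $(8\sqrt3)^{-1/2}$ if marked points are allowed.
\end{rem}

\bold{Previous results.} Our starting point is the derivative formula of \cite{KW}. The published version of that paper has an example in which the order $1/r$ occurs \cite[\S3.3]{KW}. The two inequalities in Theorem \ref{T:all} follow the proofs in \cite{KW}, with a sharper form of their Lemma 3.2. The new point in that theorem is the optimality.

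Su and Zhang \cite{SZ} compared the Teichm\"uller norm with the Avila--Gou\"ezel--Yoccoz norm, again in terms of $r$. Frankel proved that $\pi$ is locally H\"older in period coordinates \cite{F1}, and used thick-thin decompositions to study ratios of quadratic differentials in connection with the spectral gap of the Hodge norm \cite{F2}.

The proof of Theorem \ref{T:main} uses the comparison of flat and hyperbolic geometry due to Rafi \cite{Rafi} and Eskin, Kontsevich and Zorich \cite{EKZ}, and Masur's bases of quadratic differentials near a stable curve \cite{Masur}. See \cite{RTZ} for related estimates on degenerating surfaces. The norm of the intersection form with respect to the stable norm was studied by Massart and Muetzel \cite{MM}, who related it to the $L^2$ norm and to the systole.

\bold{Motivation.} Inequality \eqref{eq:KW} converts Hodge norm estimates for the Teichm\"uller flow into estimates on Teichm\"uller distance, as in Arana-Herrera's effective lattice point count \cite{AH}. Our results measure how much this conversion must lose near the multiple zero locus and near infinity.

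\section{The norm formula}

We integrate a tensor $f\,dz\,\overline{dz}$ as $f\,dx\,dy$. The norm of an Abelian differential is always the Hodge norm, $\norm{\beta}^2=\int_{\hat X}|\beta|^2$, and the norm of $\phi\in Q(X)$ is $\norm\phi=\int_X|\phi|$. The Teichm\"uller norm is dual to the latter. Put $\alpha_\phi=\rho^*\phi/(2\omega)$, so that $\norm\phi=\int_{\hat X}|\alpha_\phi||\omega|$.

We use two facts from \cite[Section 2 and \S3.1]{KW}, valid in all strata. First, if $\eta$ is a smooth closed anti-invariant form vanishing near $\hat\Sigma$, then $D\pi([\eta])$ is represented by the Beltrami differential $\eta^{0,1}/\omega$, which descends to $X$. Second, for $\beta\in H^{1,0}_{-1}(\hat X)$,
\begin{equation}\label{eq:pair}
\langle D\pi(\overline\beta),\phi\rangle=\int_{\hat X}\alpha_\phi\overline\beta.
\end{equation}
The integral is a principal value with respect to flat discs about $\hat\Sigma$.

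Until Section \ref{S:all}, $q$ is in the principal stratum. Then $\phi\mapsto\alpha_\phi$ is an isomorphism from $Q(X)$ to $H^{1,0}_{-1}(\hat X)$, and \eqref{eq:pair} gives
\begin{equation}\label{eq:dual}
K(q)^2=\sup_{\norm\phi=1}\norm{\alpha_\phi}^2=\sup_{\norm\phi=1}\frac12\int_X\frac{|\phi|^2}{|q|}.
\end{equation}

\subsection{Reduction to pointwise estimates}
Let $D=3g-3+n$, and consider the area form $\lambda=\sup_{\norm\phi=1}|\phi|$ on $X\setminus P$.

\begin{lem}\label{L:auer}
We have $2K(q)^2\le\int_X\lambda^2/|q|\le2D^2K(q)^2$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:dual}. Choose unit vectors $\phi_1,\dots,\phi_D$ in $Q(X)$ maximizing the modulus of their determinant. By Cramer's rule, every unit vector has coefficients of modulus at most $1$ in this basis. So $\lambda\le\sum|\phi_i|$, and the second inequality follows from \eqref{eq:dual} and the triangle inequality.
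\end{proof}

Let $x\mapsto\bar x$ be the map $X\setminus\Sigma\to\Gamma$ that collapses each circle in a collar or cusp to the corresponding point, and collapses what is left of each pair of pants to a vertex. Let $\sigma$ be the conformal metric equal to $|d\zeta/\zeta|$ on collars and cusps and to the hyperbolic metric elsewhere. At a vertex, define $s$ as its limit along any one of the three edge ends. With the convention $1/|c|=0$ for infinite chains, set
$$\Lambda(u)=\sum_c\frac{e^{-d_c(u)}}{|c|}.$$

\begin{prop}\label{P:pointwise}
The following hold, with constants depending only on $g$ and $n$.
\begin{enumerate}
\item $|q|\asymp s(\bar x)^2\sigma^2$, and the three limits of $s$ at a vertex are comparable. Along an edge $e$ we have $s\asymp s_e|\zeta|^{k_e/2}$, where $s_e$ is a constant and $k_e=O(1)$ is the winding number of $q/(d\zeta/\zeta)^2$.
\item $\lambda\asymp\Lambda(\bar x)\sigma^2$.
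\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:auer} and the proposition, $K(q)^2\asymp\int_X(\Lambda/s)^2\sigma^2$. A collar or cusp contributes $2\pi$ times the integral of $(\Lambda/s)^2$ over its edge. The preimage of a vertex has bounded $\sigma$-area. Its contribution is absorbed by the adjacent edges, since these have length bounded below and $\Lambda/s$ changes by a bounded factor over bounded distances. Finally, $\Lambda^2\asymp\sum_ce^{-2d_c}/|c|^2$.
\end{proof}

\subsection{Degenerating sequences}\label{SS:seq}
To prove Proposition \ref{P:pointwise}, it is enough to show that every sequence of differentials, with chosen pants decompositions, has a subsequence along which the estimates hold uniformly. We suppress the index. In \S\ref{SS:seq} and \S\ref{SS:cot}, constants may depend on the sequence.

After passing to a subsequence, the combinatorial type of $\Gamma$ is fixed, and each edge either has bounded length or is \emph{long}, meaning that its length is infinite or tends to infinity. We may also assume that $(X,\Sigma)$ converges to a stable curve $C^*$, with a node for each long compact edge.

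Trim each long collar and cusp by removing an annulus of large fixed modulus along each boundary circle. We call the components of the complement of the trimmed annuli \emph{blocks}. They converge to compact subsurfaces of the components of $C^*$, away from the nodes and marked points, and their images in $\Gamma$ have bounded diameter.

\begin{lem}\label{L:max}
Let $F$ be holomorphic and zero-free on a closed round annulus about $\zeta=0$, with winding number $k$. If $\log|F|$ oscillates by at most $M$ on each boundary circle, then $\log|F|-k\log|\zeta|$ is within $M$ of a constant. The same holds on a punctured disc if $F$ is meromorphic at $0$.
\end{lem}

\begin{proof}
The function $\log|F/\zeta^k|$ is harmonic and has the same mean on every circle. Apply the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pointwise}(1)]
By \cite[Theorem 10]{EKZ}, after passing to a subsequence, for each component of $C^*$ some multiples of the differentials $q$ converge to a non-zero meromorphic differential, locally uniformly away from the nodes and marked points. By Hurwitz's theorem the limit has no zeros there. Hence $\log(|q|/\sigma^2)$ has bounded oscillation on each block, and the winding numbers $k_e$ are bounded. Now apply Lemma \ref{L:max} to $q/(d\zeta/\zeta)^2$ on the trimmed annuli.
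\end{proof}

The surfaces $(X,P)$ converge to the stable curve $C$ obtained from $C^*$ by forgetting the zeros and contracting the unstable components. Call a chain long if it contains a long edge. Long chains correspond to the nodes and marked points of $C$. The components $Y$ of the complement of these points correspond to the components of $\Gamma_0$ minus the long chains. We say that a chain is \emph{inside} $Y$ if it lies in this part of $\Gamma_0$, and that a long chain is \emph{adjacent} to $Y$ if it ends there.

View $X$ as a fiber of the versal deformation of $C$, with base $B$. Near a node $c$, this family contains a \emph{neck} $\{zw=t_c,\ |z|,|w|\le1\}$, and the $t_c$ are part of a coordinate system on $B$. Near a marked point $c$ we take as neck a coordinate disc $0<|z|\le1$, and put $t_c=w=0$. We choose the necks so small that any zeros of $q$ in them converge to the node or marked point.

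Then $X\setminus P$ is the union of a compact \emph{body} for each $Y$ and a \emph{half-neck} $\{|t_c|^{1/2}\le|z|\le1\}$ for each puncture of each $Y$. Here we always name the coordinates so that $z$ is the one on the side of $Y$. Let $\sigma'$ be a conformal metric equal to $|dz/z|$ on the necks and converging to a smooth metric on the bodies. Let $x'$ be the point of $\Gamma_0$ nearest to $\bar x$.

\begin{lem}\label{L:forget}
We have $\sigma'\asymp e^{-\dist(\bar x,x')}\sigma$. If $x$ is in the body of $Y$, then $x'$ is at bounded distance from the part of $\Gamma_0$ corresponding to $Y$. If $x$ is in the neck of $c$, then $x'$ is at bounded distance from the point reached by traveling $\log(1/|z|)$ along $c$. In particular, $\log(1/|t_c|)=|c|+O(1)$ for each node.
\end{lem}

\begin{proof}
The statements are clear on the blocks whose limits are not contracted in $C$. If we have trimmed enough, each component of the rest of $X$ lies well inside a neck or a coordinate disc of a body. Let $z$ be the coordinate there. Since $z$ is univalent, Koebe's distortion theorem shows that $\log(|dz|/\sigma)$ has bounded oscillation on each contracted block and on each boundary circle of a trimmed annulus. In a neck, where $z$ omits $0$, the same is true of $\log|z|$.

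On each trimmed annulus choose $\zeta$ so that $|\zeta|$ decreases as we move away from the uncontracted block at which we start. The function $\zeta\,dz/d\zeta$ has winding number $1$, because the circles of the annulus are positively oriented simple curves in the $z$-plane. In a neck, the function $z$ has winding number $1$ if the edge is in the core, and $0$ if it is not.

Apply Lemma \ref{L:max} to these two functions. Up to bounded errors, along an edge of the core $\log(\sigma'/\sigma)$ is constant and $\log|z|$ decreases at unit speed. Along any other edge $\log(\sigma'/\sigma)$ decreases at unit speed and, in a neck, $\log|z|$ is constant. Following a path in $\Gamma$ from an uncontracted block to $\bar x$ gives the lemma.
\end{proof}

\subsection{The unit ball of $Q(X)$}\label{SS:cot}
The spaces $Q(X)$ extend to a holomorphic vector bundle over $B$ \cite{Masur,HK}. On a nodal fiber, its elements may have double poles at the nodes, with equal leading coefficients on the two branches. On a neck, a holomorphic section has the form
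\begin{equation}\label{eq:neck}
\phi=\bigl(R_c(\phi)+zf(z)+w\tilde f(w)\bigr)\frac{dz^2}{z^2},
\end{equation}
where $R_c(\phi)$, $f$ and $\tilde f$ depend holomorphically on the point of $B$. At a marked point only the term $zf(z)$ is present.

On $C$, the common kernel of the functionals $R_c$ is $\bigoplus_YQ(Y)$, whose codimension is the number of nodes. So, after shrinking $B$, there is a holomorphic frame consisting of sections $\psi_c$, one for each node, and sections $\phi_i$, such that $R_{c'}(\psi_c)=\delta_{cc'}$ and $R_c(\phi_i)=0$ throughout $B$.

\begin{lem}\label{L:frame}
We have $\lambda\asymp\sum_i|\phi_i|+\sum_c|\psi_c|/|c|$.
\end{lem}

\begin{proof}
By \eqref{eq:neck} and Lemma \ref{L:forget}, $\norm{\phi_i}\lesssim1$ and $\norm{\psi_c}\lesssim|c|$, which gives the lower bound.

Conversely, let $\phi=\sum a_i\phi_i+\sum b_c\psi_c$ have norm $1$. Integrating over the circles of a neck gives $2\pi|b_c|\log(1/|t_c|)\le1$, so $|b_c|\lesssim1/|c|$. Hence $\norm{\sum a_i\phi_i}\lesssim1$. The $\phi_i$ converge to independent differentials on the union of the bodies, so $|a_i|\lesssim1$.
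\end{proof}

Set $a_Y=1$ unless $Y$ is a thrice-punctured sphere, in which case set $a_Y=\sum1/|c|$, summed over the adjacent chains. For a half-neck of $c$ attached to $Y$, set $j=2$ if $Y$ is a once-punctured torus, or is a thrice-punctured sphere whose other two punctures are joined by a loop. Otherwise set $j=1$. If $j=2$ then $c$ is a node, because the principal stratum is empty for $(g,n)=(1,1)$.

\begin{lem}\label{L:eval}
Both $\lambda/\sigma'^2$ and $\Lambda(x')$ are comparable to $a_Y$ on the body of $Y$, and to
$$\frac1{|c|}+a_Y|z|^j$$
on a half-neck of $c$ attached to $Y$.
\end{lem}

\begin{proof}
We use repeatedly that $|w|\le|t_c|^{1/2}\lesssim1/|c|$ on the half-neck.

\emph{Upper bound for $\lambda$.} Let $\phi$ be one of the differentials $\phi_i$ or $\psi_{c'}/|c'|$. We claim that $|\phi|\lesssim a_Y\sigma'^2$ on the body, and that $|f|\lesssim a_Y$ in \eqref{eq:neck}. This needs proof only if $Y$ is a thrice-punctured sphere and the frame element has $R_{c'}=0$ at all adjacent nodes $c'$. Over the locus in $B$ where all the adjacent $t_{c'}$ vanish, such a section is zero on $Y$, since $Q(Y)=0$. By holomorphy, $|\phi|/\sigma'^2$ on the body and $|f|$ are $O(\sum|t_{c'}|)=O(a_Y)$. This proves the claim, and with it the upper bound on the body and for $j=1$.

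Suppose $j=2$. Over the locus $t_c=0$, the node $c$ cuts off an irreducible curve of arithmetic genus one. Its dualizing sheaf is trivial, so it has no quadratic differential whose only additional pole is a simple pole at one smooth point. Therefore
\begin{equation}\label{eq:torus}
f(0)=O(|t_c|)\quad\text{for every frame element other than $\psi_c$.}
\end{equation}
So $f(0)=O(1/|c|)$ for each of our differentials $\phi$, and the Schwarz lemma gives $|zf(z)|\lesssim1/|c|+a_Y|z|^2$.

\emph{Lower bound for $\lambda$.} We examine the frame on $C$. The $\phi_i$ restrict to a spanning set of $Q(Y)$. There are three cases.
\begin{itemize}
\item If $Y$ is neither a thrice-punctured sphere nor a once-punctured torus, then by Riemann--Roch the elements of $Q(Y)$ have no common zero, and at each puncture one of them has a pole.
\item If $Y$ is a once-punctured torus, then $Q(Y)$ is spanned by a differential with no zeros or poles, even at the puncture.
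\item If $Y$ is a thrice-punctured sphere and $c'$ is an adjacent node, then $\psi_{c'}$ has no zeros on $Y$. If $c'$ is not a loop, $\psi_{c'}$ has simple poles at the other two punctures. If $c'$ is a loop, then $\psi_{c'}=dv^2/v^2$ in a suitable coordinate $v$, and it has neither a zero nor a pole at the third puncture.
\end{itemize}
By continuity over $B$, it follows that $\lambda\gtrsim a_Y\sigma'^2$ on every fixed compact part of $Y$. On the half-neck, using \eqref{eq:torus} when $j=2$, it follows that
$$\lambda/\sigma'^2\ge\delta a_Y|z|^j-O(1/|c|)$$
for some $\delta>0$. We also have $\lambda/\sigma'^2\gtrsim1/|c|$ on the half-neck. This comes from $\psi_c$ where $|z|$ is small, and from $a_Y\gtrsim1/|c|$ elsewhere. Together these give the lower bound.

\emph{The estimate for $\Lambda$.} We use Lemma \ref{L:forget} and consider a half-neck. For the body, omit $c$ and replace $|z|$ by $1$. The chain $c$ contributes about $1/|c|$ to $\Lambda(x')$. Any other chain $c'$ that is inside or adjacent to $Y$ contributes about $|z|/|c'|$, or about $|z|^2/|c'|$ if it is a loop.

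The chains inside $Y$ have length comparable to $1$. There are none if $Y$ is a thrice-punctured sphere, and there is just one loop if $Y$ is a once-punctured torus. In all other cases at least one of them is not a loop. So the contributions listed sum to about $1/|c|+a_Y|z|^j$.

A shortest path to $x'$ from any remaining chain traverses either about half of $c$ or more, or all of an adjacent chain $c'\ne c$ that is not a loop. The corresponding term is then $O(e^{-|c|/2})$ or $O(e^{-|c'|}|z|)$, and is dominated by a term already counted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pointwise}(2)]
Every chain satisfies $d_c(\bar x)=d_c(x')+2\dist(\bar x,x')$. By Lemmas \ref{L:eval} and \ref{L:forget},
$$\lambda\asymp\Lambda(x')\sigma'^2\asymp\Lambda(x')e^{-2\dist(\bar x,x')}\sigma^2=\Lambda(\bar x)\sigma^2.\qedhere$$
\end{proof}

\subsection{The thick part}

\begin{proof}[Proof of Corollary \ref{C:thick}]
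Constants may now depend on $g$ and $\e$. The collars along a chain are disjoint homotopic essential annuli in $X$, so their moduli sum to at most $\pi/\e$. Thus $\Gamma_0$ has bounded length, and $\Lambda\asymp e^{-2t}$, where $t$ is the distance to $\Gamma_0$.

An edge outside the core cuts off a disc containing $k$ zeros, with $1\le k\le4g-4$. By the argument principle $k_e=k+2$, so $s$ decays along the edge like $e^{-(k+2)t/2}$. Since $\int_\Gamma s^2\asymp\norm q=1$, we get $s\asymp1$ on $\Gamma_0$ and $s\gtrsim e^{-(2g-1)t}$ everywhere. With $\theta=(2g-3)/(2g-1)$, this gives
$$(\Lambda/s)^2\lesssim s^{-2\theta}.$$

On a compact edge $s\ge2r$, since its circles are essential and non-peripheral in $X\setminus\Sigma$. As $s$ decays exponentially outside the core and $r\lesssim1$, every compact edge contributes $O(r^{-2\theta})$ to $\int_\Gamma(\Lambda/s)^2$. On an infinite edge $k=1$, so $(\Lambda/s)^2$ decays like $e^{-t}$ from its value at the vertex. That value is $O(r^{-2\theta})$ because the vertex also lies on a compact edge. The upper bound now follows from Theorem \ref{T:main}.

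For optimality, let $X$ be the curve $y^2=x^{2g+1}-1$, with local coordinate $w=x^{-1/2}$ at infinity. The differential $\phi=x^{2g-2}dx^2/y^2$ does not vanish at $w=0$. For small $\delta>0$ put
$$q_\delta=\bigl(1-(\delta^2x)^{2g-2}\bigr)\frac{dx^2}{y^2}=(w^{4g-4}-\delta^{4g-4})\phi.$$
This lies in the principal stratum, has area comparable to $1$, and has $r\asymp\delta^{2g-1}$. Integrating over $|w|<\delta$ in \eqref{eq:dual} gives $K(q_\delta)^2\gtrsim\delta^{6-4g}\asymp r^{-2\theta}$.
\end{proof}

\section{Intersection numbers}

\subsection{The stable norm}
We recall a standard description of $N$.

\begin{lem}\label{L:stable}
$N(x)$ is the infimum of $\int_{\hat X}|\xi||\omega|$ over smooth closed real one-forms $\xi$ Poincar\'e dual to $x$. If $x$ is integral and $N(x)<l$, then $x$ is represented by a union of closed curves of total length less than $l$.
\end{lem}

\begin{proof}
Call the infimum $N'(x)$. Smoothing the current of integration over a curve shows that $N'\le N$. If $x$ is integral, then $\xi$ is the derivative of a map to $\bR/\bZ$. The regular level sets represent $x$, and by the coarea formula their average length is $\int|\xi||\omega|$. This proves the second statement and shows that $N\le N'$ on integral classes. The general case follows by homogeneity and continuity.
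\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}]
Let $\norm\phi=1$, and let $x$ and $y$ be Poincar\'e dual to the real and imaginary parts of $\alpha_\phi$. Both parts have pointwise norm $|\alpha_\phi|$, so Lemma \ref{L:stable} gives $N(x),N(y)\le\int|\alpha_\phi||\omega|=1$. Therefore
$$\norm{\alpha_\phi}^2=\int_{\hat X}\operatorname{Re}\alpha_\phi\wedge\operatorname{Im}\alpha_\phi=|x\cdot y|\le I(q),$$
and $K(q)^2\le I(q)$ by \eqref{eq:dual}.

\emph{The systolic bound.} A shortest essential curve can be taken to be a union of saddle connections, so $\sys(\hat X)\ge2r$. It remains to show that closed curves $\gamma_1,\gamma_2$ of lengths $l_1,l_2$ satisfy $|\gamma_1\cdot\gamma_2|\le2l_1l_2/\sys(\hat X)^2$.

Let $h$ be a conformal metric of constant curvature on $\hat X$. The metric $(|\omega|^2+\e h^2)^{1/2}$ is smooth and has systole at least $\sys(\hat X)$. It is non-positively curved, because sums of log-subharmonic functions are log-subharmonic. Letting $\e\to0$, it suffices to prove the bound for unit speed closed geodesics of this metric. We may assume they are transverse, as otherwise they have the same image and intersection number zero.

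The set $S=\{(a,b)\in\bR^2:\gamma_1(a)=\gamma_2(b)\}$ is periodic, with at least $|\gamma_1\cdot\gamma_2|$ points in each $l_1\times l_2$ rectangle. Distinct points $(a,b),(a',b')\in S$ determine a loop of length $|a-a'|+|b-b'|$. This loop is essential, by uniqueness of geodesics in the universal cover. So the open $\ell^1$-balls of radius $\sys(\hat X)/2$ about the points of $S$ are disjoint. Each has area $\sys(\hat X)^2/2$, and the bound follows.

\emph{The bound by $1/(rr')$.} Let $V$ be the anti-invariant part of $H_1(\hat X,\bR)$, of dimension $k=2D$. Since $\tau$ fixes $\hat\Sigma$ pointwise, a saddle connection $\gamma$ on $\hat X$ gives a closed curve $\hat\gamma=\gamma-\tau\gamma$, and these curves span $V$. Choose $\gamma_1,\dots,\gamma_k$ in turn, each as short as possible subject to the classes $\hat\gamma_i$ being independent. Let $l_i$ be the length of $\gamma_i$, so that $l_1=2r$ and $l_2=2r'$. Tightening to a sequence of saddle connections shows the following.
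\begin{itemize}
\item[$(*)$] If $\gamma$ is a closed curve, or a path between points of $\hat\Sigma$, of length less than $l_i$, then $\gamma-\tau\gamma$ is in the span of $\hat\gamma_1,\dots,\hat\gamma_{i-1}$.
\end{itemize}

We claim that for $i\ne j$ the curves $\hat\gamma_i$ and $\hat\gamma_j$ meet only in $\hat\Sigma$. Otherwise, after replacing $\gamma_j$ by $\tau\gamma_j$ if necessary, $\gamma_i$ and $\gamma_j$ cross at an interior point, which cuts them into four segments. Say the shortest segment belongs to $\gamma_j$. Going out and back along it writes $\gamma_i$ as a sum of two paths between points of $\hat\Sigma$. Each has length at most $l_i$ and has a corner, so each can be strictly shortened. By $(*)$, this contradicts the choice of $\gamma_i$. Each $\hat\gamma_i$ passes through $\hat\Sigma$ twice, so $|\hat\gamma_i\cdot\hat\gamma_j|\le4$.

By Lemma \ref{L:stable} and $(*)$, every integral class in $V$ of norm less than $l_i$ lies in the span of $\hat\gamma_1,\dots,\hat\gamma_{i-1}$. So the $i$th successive minimum of the integral lattice in $V$ is at least $l_i$. Normalize this lattice to have covolume $1$. By Minkowski's second theorem, the unit ball of $N$ in $V$ has volume at most $2^k/(l_1\cdots l_k)$.

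If $x=\sum a_i\hat\gamma_i$ is in this ball, then so is the convex hull of $\pm x$ and the points $\pm\hat\gamma_j/(2l_j)$ with $j\ne i$. This hull has volume at least $(2^k/k!)\,|a_i|\prod_{j\ne i}(2l_j)^{-1}$. Thus $|a_i|\le2^{k-1}k!/l_i$, and
$$I(q)\le4(2^{k-1}k!)^2\sum_{i\ne j}\frac1{l_il_j}\le\frac{C_{g,n}}{rr'}.\qedhere$$
\end{proof}

\subsection{Integrability}
We use the following case of a theorem of Dozier \cite{Doz}, which extends an estimate of Masur and Smillie \cite{MS1}. In the unit area locus of an affine invariant submanifold, consider the surfaces having saddle connections of lengths at most $\e_1,\dots,\e_k$ that define independent functionals on the tangent space. Then this set has affine measure $O(\e_1^2\cdots\e_k^2)$. We apply this, with $k\le2$, to the locus of double covers $(\hat X,\omega)$.

\begin{proof}[Proof of Corollary \ref{C:Lp}]
For $i,j\ge0$, the set where $r\asymp2^{-i}$ and $\min(r',1)\asymp2^{-j}$ has measure $O(4^{-i-j})$. On it $K^2\lesssim2^{i+j}$ by Theorem \ref{T:int}. Summing over $i$ and $j$ shows that $K^p$ is integrable for $0<p<4$. Since the measure is finite and $K$ is bounded below by \eqref{eq:KW}, it remains to show that $K^4$ is not integrable.

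Fix a small relatively compact period chart $U$ in the stratum of genus $g-1$ differentials with two simple poles and $4g-6$ simple zeros. This stratum is non-empty \cite{MS2}. Let $w\in\bC$ lie in a fixed narrow sector, with $\ell=|w|$ small, and put $L=\log(1/\ell)$.

On a surface in $U$, cut a slit of holonomy $\pm w/2$ from each pole. This creates two boundary loops of length $\ell$. Join them by a flat cylinder $A$ of circumference $\ell$, height between $\ell L$ and $2\ell L$, and arbitrary twist. The poles become regular points and the tips of the slits become simple zeros. The result $(X,q)$ lies in the principal stratum in genus $g$ and has area comparable to $1$.

The construction can be undone, so it is boundedly finite-to-one. The periods of $q$ are linear functions of the $6g-8$ coordinates on $U$, of $w$, and of a vector crossing $A$, so these form period coordinates. The crossing vector ranges over a region of area $\ell^2L$. Hence Lebesgue measure on this family projects to a measure comparable to $\ell^3L\,d\ell$.

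Let $t$ be the flat distance to $A$. The metric $|q|^{1/2}/\max(t,\ell)$ has area $O(L)$. Consider a curve homotopic to the core of $A$, and let $T$ be the maximum of $\max(t,\ell)$ along it. Its flat length is $\gtrsim T$. Indeed, the length is always at least $\ell$, and if $T>10\ell$ then the curve passes through the center of a topological disc of flat radius $\gtrsim T$. So its length in the new metric is $\gtrsim1$, and the core of $A$ has extremal length $\gtrsim1/L$.

Let $\phi$ be the Jenkins--Strebel differential for this curve, normalized to have circumference $1$ \cite{Str}. Its norm is the reciprocal of the extremal length, so $\norm\phi\lesssim L$. Each closed geodesic of $A$ has $\phi$-length at least $1$, so $\int_A|\phi|\ge L$. By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
$$2K(q)^2\ge\frac{(\int_A|\phi|)^2}{\norm\phi^2\int_A|q|}\gtrsim\frac1{\ell^2L}.$$
The integral of $K^4$ over the family is therefore at least a multiple of
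$$\int_0\frac{d\ell}{\ell\log(1/\ell)}=\infty.$$
Since $K$ is homogeneous under scaling, the integral over the unit area locus diverges as well.
\end{proof}

\section{Arbitrary strata}\label{S:all}

\subsection{The two inequalities}
Let $\eta=\overline\beta$ with $\beta\in H^{1,0}_{-1}(\hat X)$ non-zero. The differential $2\omega\beta$ descends to some $\phi\in Q(X)$, with $\alpha_\phi=\beta$ and $\norm\phi\le\norm\omega\norm\beta$. By \eqref{eq:pair} it pairs with $D\pi(\eta)$ to give $\norm\beta^2$. This proves the lower bound in Theorem \ref{T:all}.

For the upper bound, let $t$ be the flat distance to $\hat\Sigma$. Each point outside $\hat\Sigma$ is the center of an embedded Euclidean disc of radius $\min(t,r)$, so the mean value inequality gives
\begin{equation}\label{eq:mean}
|\beta/\omega|\le\frac{\norm\beta}{\sqrt\pi\min(t,r)}.
\end{equation}

The open flat discs of radius $r$ about the points of $\hat\Sigma$ are embedded and disjoint. On each, let $F$ be the primitive of $\beta$ vanishing at the center. If $\omega$ has order $k$ at the center, the disc has a coordinate $|z|<1$ with $t=r|z|^{k+1}$. Writing $\beta=\sum_{i\ge1}b_iz^{i-1}dz$, we have $\pi\sum|b_i|^2/i\le\norm\beta^2$. So for $t\le r/2$,
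\begin{equation}\label{eq:prim}
|F|^2\le\frac{\norm\beta^2}\pi\sum_{i\ge1}\frac{|z|^{2i}}i\le\frac{\norm\beta^2}\pi\log\frac1{1-2^{-2/(k+1)}}\le\frac{\norm\beta^2}\pi\log(2m+2).
\end{equation}

Take a smooth function $\chi(t)\in[0,1]$ that equals $1$ near $0$, vanishes for $t\ge r/2$, and has $|\chi'|\le(2+\e)/r$. The form $\overline\beta-d(\chi\overline F)$ is anti-invariant, vanishes near $\hat\Sigma$, and has the same relative class as $\eta$. Hence $D\pi(\eta)$ is represented by
$$\mu=\frac{(1-\chi)\overline\beta-\overline F\,\overline\partial\chi}{\omega}.$$
We have $1-\chi\le(2+\e)\min(t,r)/r$ and $|\overline\partial\chi/\omega|=|\chi'|/2$. Using \eqref{eq:mean} and \eqref{eq:prim}, and letting $\e\to0$, we obtain
$$\norm{D\pi(\eta)}_{\Teich}\le\frac{2+\sqrt{\log(2m+2)}}{\sqrt\pi\,r}\norm\beta\le\frac{2\sqrt{\log(2m+2)}}r\norm\beta.$$

\subsection{Optimality}
The remaining examples are squares $q=\omega^2$ of Abelian differentials on $X$, with $n=0$. We identify $H^{1,0}_{-1}(\hat X)$ with $H^{1,0}(X)$, which changes norms by a factor of $\sqrt2$. Then the pairing \eqref{eq:pair} becomes $\int_X(\phi/\omega)\overline\beta$.

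Write $m=2b-1$ with $b\ge2$. On the curve $X$ given by $y^2=1-x^{8b}$, put $\beta_k=x^{k-1}dx/y$ for $k\in\bZ$. These forms are holomorphic for $1\le k<4b$. Take $\omega=\beta_{2b}$, which has four zeros of order $m$, lying over $x=0$ and $x=\infty$.

The map $v=x^{2b}$ exhibits $2b\omega$ as the pullback of $dv/y$ from the fixed torus $y^2=1-v^4$. It sends the zeros of $\omega$ to four fixed points of that torus. Hence $r\gtrsim1/b$. Here and below the constants are absolute.

Let $S(x)=1+x+\dots+x^{b-1}$, and consider the holomorphic differentials
$$\phi=\omega\sum_{|k|<b}\Bigl(1-\frac{|k|}b\Bigr)\beta_k=\frac{x^{b-1}S(x)^2}{b}\frac{dx^2}{y^2},\qquad\beta=\sum_{k=1}^{b-1}\Bigl(1-\frac kb\Bigr)\beta_k.$$
Multiplying $x$ by a primitive $8b$th root of unity is an isometry of the flat metric. It acts on the $\beta_k$ with $|k|<b$ by distinct characters, so these forms are orthogonal for the principal value pairing. Also, for $1\le k<b$,
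$$\int_X|\beta_k|^2\ge\int_{|x|<1}|x|^{2k-2}=\frac\pi k.$$
Therefore
$$\langle D\pi(\overline\beta),\phi\rangle=\int_X|\beta|^2\gtrsim\log b.$$

To estimate $\norm\phi$, substitute $u=x^b$. Orthogonality of characters gives
$$\sum_{x^b=u}|S(x)|^2=b\sum_{i<b}|u|^{2i/b}\le b^2\max(1,|u|^2).$$
So
$$\norm\phi=\frac2{b^3}\int_\bC\frac{\sum_{x^b=u}|S(x)|^2}{|u|^{1-1/b}\,|1-u^8|}\le\frac2b\int_\bC\frac{\max(|u|^{-1},|u|^2)}{|1-u^8|}\lesssim\frac1b.$$
Thus $K(q)\gtrsim b\sqrt{\log b}\gtrsim\sqrt{\log m}/r$, which completes the proof of Theorem \ref{T:all}.

\subsection{Dependence on the shape of a cluster}
Let $X$ be the genus $3$ curve $y^2=x^7-1$, with coordinate $w=x^{-1/2}$ at infinity. The form $\omega_0=x^2dx/y$ does not vanish at $w=0$. For small $\delta>0$, put
$$\omega_\delta=(w^2-\delta^2)(w^2-4\delta^2)\,\omega_0,\qquad\omega'_\delta=(w^4-\delta^4)\,\omega_0.$$
Both are holomorphic on $X$, with four simple zeros at mutual distances comparable to $\delta$. In both families $\Gamma$ has one long compact edge, of length $\log(1/\delta)+O(1)$, and the functions $s$ agree up to a bounded factor.

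\begin{prop}\label{P:shape}
As $\delta\to0$, we have $K(\omega_\delta^2)\asymp1$ and $K(\omega_\delta'^{\,2})\asymp\delta^{-2}$.
\end{prop}

\begin{proof}
Write either form as $\omega=\Pi(w)\omega_0$, and let $w_i$ be the roots of $\Pi$. Take $\phi$ and $\beta$ of norm $1$. On a fixed small disc $\Delta$ about $w=0$, write $\phi/\omega_0=G\,dw$ and $\beta=dF$, with $F(0)=0$.

Outside $\Delta$, the form $\omega$ converges to $dx/y$, which has no zeros there. So that region contributes $O(1)$ to the pairing. Applying Stokes' theorem to $G\overline F\,dw/\Pi$ on $\Delta$ gives
$$\langle D\pi(\overline\beta),\phi\rangle=-\pi\sum_i\frac{G(w_i)\overline{F(w_i)}}{\Pi'(w_i)}+O(1).$$

In the first family the $w_i$ are real. So $\overline{F(w_i)}=F^*(w_i)$, where $F^*(w)=\overline{F(\overline w)}$ is holomorphic. The sum is then $\frac1{2\pi i}\int_{\partial\Delta}GF^*\,dw/\Pi$, which is $O(1)$. The matching lower bound comes from Theorem \ref{T:all}.

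In the second family $\overline{w_i}/\Pi'(w_i)=\delta^{-2}/4$, so the sum is $G(0)\overline{F'(0)}\,\delta^{-2}+O(\delta^{-1})$. The leading coefficient is non-zero when $\phi$ and $\beta$ are multiples of $\omega_0^2$ and $\omega_0$.
\end{proof}

\begin{thebibliography}{EKZ14}

\bibitem[AH20]{AH}
F.~Arana-Herrera, \emph{Effective mapping class group dynamics I: Counting lattice points in Teichm\"uller space}, arXiv:2010.03123.

\bibitem[Doz23]{Doz}
B.~Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, Geom. Funct. Anal. \textbf{33} (2023); arXiv:2002.10026.

\bibitem[EKZ14]{EKZ}
A.~Eskin, M.~Kontsevich, and A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 207--333.

\bibitem[Fra20]{F2}
I.~Frankel, \emph{Meromorphic $L^2$ functions on flat surfaces}, arXiv:2005.13851.

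\bibitem[Fra24]{F1}
I.~Frankel, \emph{Comparison of period coordinates and Teichm\"uller distances}, Algebr. Geom. Topol. \textbf{24} (2024), 2451--2508.

\bibitem[HK14]{HK}
J.~Hubbard and S.~Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. \textbf{98} (2014), 261--313.

\bibitem[KW22]{KW}
J.~Kahn and A.~Wright, \emph{Hodge and Teichm\"uller}, J. Mod. Dyn. \textbf{18} (2022); arXiv:2106.04665.

\bibitem[Mas76]{Masur}
H.~Masur, \emph{Extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. \textbf{43} (1976), 623--635.

\bibitem[MM14]{MM}
D.~Massart and B.~Muetzel, \emph{On the intersection form of surfaces}, Manuscripta Math. \textbf{143} (2014); arXiv:1302.4692.

\bibitem[MS91]{MS1}
H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. (2) \textbf{134} (1991), 455--543.

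\bibitem[MS93]{MS2}
H.~Masur and J.~Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993), 289--307.

\bibitem[Raf07]{Rafi}
K.~Rafi, \emph{Thick-thin decomposition for quadratic differentials}, Math. Res. Lett. \textbf{14} (2007), 333--341.

\bibitem[RTZ13]{RTZ}
M.~Rupflin, P.~M. Topping, and M.~Zhu, \emph{Asymptotics of the Teichm\"uller harmonic map flow}, Adv. Math. \textbf{244} (2013); arXiv:1209.3783.

\bibitem[Str84]{Str}
K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin, 1984.

\bibitem[SZ22]{SZ}
W.~Su and S.~Zhang, \emph{A comparison between the Avila--Gou\"ezel--Yoccoz norm and the Teichm\"uller norm}, arXiv:2208.03927.

\end{thebibliography}

\end{document}
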